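\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\title{Compressible Euler Equations with a Brownian Force:\\
Pathwise Well Posedness in BV}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that the one dimensional isothermal Euler equations, driven
by a body force that is white in time, are globally well posed for periodic
data of arbitrarily large total variation, away from vacuum. Entropy solutions
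exist on the given probability space, are pathwise unique in $BV$, and are
locally Lipschitz functions of the datum and of the Brownian path. For general
barotropic gases we obtain pathwise uniqueness and local existence when the
total variation is small. The main tool is a distance, equivalent to the $L^1$
one, that does not increase along the isothermal flow and is stable under
operator splitting.

\medskip\noindent\textit{2020 Mathematics Subject Classification:}
35L65, 35R60, 60H15.
\end{abstract}

\section{Introduction and Main Result}

A barotropic gas on the circle $\T=\R/\mathbb{Z}$, stirred by a random body
force, obeys
\begin{equation}\label{eq:SE}
\begin{cases}
d\rho+\partial_x(\rho u)\,dt=0,\\
d(\rho u)+\partial_x\big(\rho u^2+P(\rho)\big)\,dt=\rho\,dB,
\end{cases}
\qquad B(t,x)=\sum_k b_k(x)\,W_k(t),
\end{equation}
where the $W_k$ are independent Brownian motions.

Scalar conservation laws with such a forcing are well posed,
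see~\cite{DV,EKMS,FN}. For~\eqref{eq:SE} with a $\gamma$-law, $\gamma>1$,
Berthelin and Vovelle~\cite{BV} constructed martingale entropy solutions by
compensated compactness. They point out that no uniqueness result is available,
and that this prevents the construction of solutions on the given probability
space. The later existence theorems in~\cite{CHW,DKT} also yield martingale
solutions. Smooth solutions are unique, see~\cite{KTW,Kim}, but they do not
describe the flow once shocks have formed. We know of no uniqueness theorem
for~\eqref{eq:SE} that allows shocks.

Without noise, the isothermal gas has global solutions for large $BV$
data~\cite{Ni}. They depend Lipschitz continuously on the data~\cite{CR} and are
unique~\cite{BDL,Ch}. Sources that are bounded in time are treated, for small
data, in~\cite{CG1,CG3,DH}; see~\cite{PRV} for an existence result with large
data. None of this applies directly to~\eqref{eq:SE}. The path $B$ has infinite
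variation in time, and it drives the solution out of every small $BV$ ball.

We use the following assumptions. Note that \textbf{(P)} covers all
$\gamma$-laws and that \textbf{(I)} is a particular case of it.
\begin{description}
\item[(B)] $\sum_k\|b_k\|^2_{H^3(\T)}<\infty$. Hence $B$ has continuous paths
in $C^2(\T)$.
\item[(P)] $P$ is smooth on $]0,\infty[$, with $P'>0$ and $(\rho P)''>0$.
\item[(I)] $P(\rho)=\rho$.
\end{description}
An \emph{initial datum} is a deterministic pair $(\rho_o,u_o)$ with
$\ln\rho_o,u_o\in BV(\T)$ and $\int_\T\rho_o=1$. The last condition can always
be met by rescaling $\rho$ and $P$. Let $H'=P/\rho^2$,
$\eta=\rho\,(u^2/2+H(\rho))$ and $\Sigma=\sum_k b_k^2$.

A \emph{$BV$ solution} is an adapted process $(\rho,u)$, with continuous paths
in $L^1(\T)$, that has the following properties. Almost surely, $\ln\rho$ and
$u$ are bounded in $BV(\T)$ on bounded time intervals. The
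equations~\eqref{eq:SE} hold when tested against smooth functions of $x$. For
every smooth $\varphi\ge0$, the process
\begin{equation}\label{eq:energy}
\langle\eta,\varphi\rangle-\int_0^t\langle(\eta+P)u,\varphi'\rangle\,ds
-\int_0^t\langle\rho u\varphi,dB\rangle
-\frac12\int_0^t\langle\rho\Sigma,\varphi\rangle\,ds
\end{equation}
is almost surely non increasing. This is the local energy inequality in It\^o
form. Solutions up to a stopping time are defined in the same way.

\begin{theorem}\label{thm:main}
Assume \textbf{(B)} and \textbf{(I)}. There is a map $\mathcal S$, defined for
every initial datum and every path $B\in C([0,\infty[;C^2(\T))$ with $B(0)=0$,
such that:
\begin{enumerate}
\item[(1)] $\mathcal S(\rho_o,u_o,B)$, evaluated at the path in~\eqref{eq:SE},
is a $BV$ solution on $[0,\infty[$, adapted to the filtration of the $W_k$;
\item[(2)] every $BV$ solution with this datum coincides with it almost surely;
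\item[(3)] for all $T,R>0$ there is a constant $\mathcal L$ with the following
property. If the norms $\|\ln\rho_o\|_{BV}$, $\|u_o\|_{BV}$ and
$\sup_{[0,T]}\|B\|_{C^2}$ are at most $R$, and likewise for
$(\tilde\rho_o,\tilde u_o,\tilde B)$, then for $t\le T$ the corresponding
solutions satisfy $\|\ln\rho(t)\|_{BV}+\|u(t)\|_{BV}\le\mathcal L$ and
\[
\big\|(\rho,u)(t)-(\tilde\rho,\tilde u)(t)\big\|_{L^1}\le\mathcal L
\Big(\big\|(\rho_o,u_o)-(\tilde\rho_o,\tilde u_o)\big\|_{L^1}
+\sup_{[0,t]}\|B-\tilde B\|_{C^1}\Big).
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:small}
Assume \textbf{(B)} and \textbf{(P)}. There are $\delta_0>\delta_1>0$ such that:
\begin{enumerate}
\item[(1)] two $BV$ solutions with the same datum coincide, almost surely, as
long as both satisfy $\tv(\ln\rho)+\tv(u)\le\delta_0$;
\item[(2)] if $\tv(\ln\rho_o)+\tv(u_o)\le\delta_1$, such a solution exists on
the given probability space, up to an almost surely positive stopping time.
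\end{enumerate}
\end{theorem}

If $B$ is Lipschitz in time, $\mathcal S$ yields the usual entropy solution with
force $\rho\,\partial_tB$. Thus (3) contains a Wong--Zakai theorem: the
solutions driven by the piecewise linear interpolations of $B$ converge almost
surely to the solution of~\eqref{eq:SE}.

The question in~\cite{BV} is answered here in the class $BV$, away from vacuum,
and for coefficients $b_k$ independent of the state. For $\gamma>1$ the answer
is limited to small variation. We make no claim on solutions that are merely
bounded.

\section{Outline of the Proof}

This section reduces both theorems to a deterministic stability estimate and
introduces the distance on which that estimate rests. The proofs are in
Section~\ref{sec:tech}. Functions in $BV$ are taken right continuous,
$\|\cdot\|$ is the $L^1$ norm on $\T$ or on $\R$, and $C$ denotes various
positive constants.

As is customary for Burgers' equation, see~\cite{EKMS}, we first subtract the
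noise. Set $z=u-B$ and $\E=z^2/2+H(\rho)$. For a continuous path $B$, a
\emph{pathwise solution} is a pair $(\rho,u)$, with the regularity required
above, such that in the sense of distributions
\begin{equation}\label{eq:path}
\begin{aligned}
\partial_t\rho+\partial_x(\rho u)&=0,\\
\partial_t(\rho z)+\partial_x(\rho uz+P)&=-\rho u\,B_x,\\
\partial_t(\rho\E)+\partial_x(\rho u\E+Pz)&\le-(\rho uz+P)\,B_x.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:ito}
An adapted process is a $BV$ solution if and only if almost all its paths are
pathwise solutions.
\end{lemma}

The flux in~\eqref{eq:path} still depends on $B$. In Lagrangian coordinates it
does not. Define $Y$ by $Y_x=\rho$, $Y_t=-\rho u$, $Y(0,0)=0$, and let
$X(t,\cdot)$ be the inverse of $Y(t,\cdot)$. The change of variable $y=Y(t,x)$
is bi-Lipschitz. It turns $\partial_t(\rho a)+\partial_x(\rho ua+b)=\rho c$ into
$\partial_ta+\partial_yb=c$, and similarly for inequalities, see~\cite{Wa}. Put
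$v=1/\rho$, $p(v)=P(1/v)$, $U=(v,z)$ and $f(U)=(-z,p(v))$.
Then~\eqref{eq:path} is equivalent to
\begin{gather}
\partial_tU+\partial_yf(U)=g,\qquad
\partial_t\E+\partial_y(pz)\le\nabla\E(U)\cdot g,\label{eq:BL}\\
g=B_x(t,X)\,\big(v,\,-z-B(t,X)\big),\qquad X_y=v,\qquad X_t=z+B(t,X).
\label{eq:g}
\end{gather}
The noise has become a bounded non local source. Functions that
satisfy~\eqref{eq:BL}, for any given $g$, and are continuous in time with values
in $L^1_{loc}$, are called \emph{entropy solutions}.

\begin{theorem}\label{thm:duh}
Let $U,\tilde U$ be $1$-periodic entropy solutions on $[0,T]$ with sources
$g,\tilde g$ and $\int_\T v=\int_\T\tilde v=1$. Let $\ln v$, $z$, $g$ and their
counterparts be bounded by $R$ in $BV(\T)$ at all times. Assume either
\textbf{(I)}, or \textbf{(P)} and that the total variations of $U(t)$ and
$\tilde U(t)$ stay below a small constant depending only on $P$. Then, with
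$C=C(R,T)$,
\[
\|U(t)-\tilde U(t)\|\le C\Big(\|U(0)-\tilde U(0)\|
+\int_0^t\|g(s)-\tilde g(s)\|\,ds\Big).
\]
\end{theorem}

We obtain this estimate by operator splitting, starting from the case $g=0$ on
the real line. For large data we use the following known result. It combines
\cite{CR} with~\cite{BDL}, and is stated in this form in
\cite[Theorem~2.1]{Ch}.

\begin{theorem}\label{thm:known}
Assume \textbf{(I)} and $g=0$. The Cauchy problem for~\eqref{eq:BL} on $\R$ has
at most one entropy solution whose total variation is bounded uniformly in time
and whose values lie in a compact subset of $\{v>0\}$.
\end{theorem}

Let $U_*=(1,0)$ and $\ell=-\ln v$. Denote by $\D_M$ the set of functions on $\R$
that equal $U_*$ outside a bounded set and satisfy $\tv(\ell)+\tv(z)\le M$. For
an interval $J$, the truncation $U^J$ equals $U$ on $J$ and $U_*$ elsewhere.
Truncation preserves $\D_M$. Let $S$ be the solution operator for $g=0$.

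\begin{proposition}\label{prop:S}
Assume \textbf{(I)} and let $M>0$. There are $L,s_o>0$, and a strict upper bound
$\lambda$ for all wave speeds, such that for $U,V\in\D_M$:
\begin{description}
\item[(S1)] $t\mapsto S_tU$ is an entropy solution with $g=0$. If $U$ is
piecewise constant, for small $t$ it consists of the Lax solutions to the
Riemann problems.
\item[(S2)] On $]a+\lambda t,b-\lambda t[$, the function $S_tU$ depends only on
the restriction of $U$ to $]a,b[$, and $|S_tU-U(a+)|\le L\,\tv(U;]a,b[)$.
\item[(S3)] Let $q_1,\dots,q_n$ have bounded support and
$s=\sum_k\tv(q_k)\le s_o$. For $h>0$ put $F_kU=S_hU+q_k$ and
$F=F_n\circ\dots\circ F_1$. Then $FU\in\D_{L(M+s)}$ and
\[
\|FU-FV\|_{L^1(a+\lambda nh,\,b-\lambda nh)}\le L\,\|U-V\|_{L^1(a,b)}.
\]
\end{description}
Under \textbf{(P)} the same holds, with fixed constants, for all small $M$.
\end{proposition}

The point of \textbf{(S3)} is that $L$ does not depend on $n$. The Lipschitz
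continuity of $S$ alone would only give $L^n$. For small data, Colombo and
Guerra~\cite{CG1,CG2,CG3} overcome this by means of a functional that does not
increase along $S$ and changes little at each step of the source. That
functional requires small variation, so we construct a substitute for it.

Assume \textbf{(I)} for the rest of this section. Let $\psi(\sigma)=\sigma$ for
$\sigma\ge0$ and $\psi(\sigma)=2\sinh(\sigma/2)$ for $\sigma<0$. This function
is $C^2$ and concave, with $\psi'\ge1$. An \emph{$i$-wave} $\sigma$, for
$i=1,2$, joins two states with
\[
\Delta\ell=(-1)^i\sigma,\qquad\Delta z=\psi(\sigma).
\]
It is a rarefaction if $\sigma>0$ and a shock if $\sigma<0$. Its strength is
$|\sigma|$. Any two states are joined by a unique \emph{fan}
$(\sigma_1,\sigma_2)$, given by $\sigma_2-\sigma_1=\Delta\ell$ and
$\psi(\sigma_1)+\psi(\sigma_2)=\Delta z$. Differentiating these relations we
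find
\begin{equation}\label{eq:lip}
|d\sigma_1|+|d\sigma_2|\le|d\Delta\ell|+|d\Delta z|.
\end{equation}
Set $D(\Delta\ell,\Delta z)=|\sigma_1|+|\sigma_2|$. Nishida's functional $\V(U)$
is the supremum of the sums of $D$ over consecutive values of $U$ at finite
increasing sequences of points. It is lower semicontinuous in $L^1$. Let $\N_M$
be defined as $\D_M$, with the condition $\V(U)\le M$. Then
$\D_M\subseteq\N_M\subseteq\D_{CM}$, where $C$ is bounded for bounded $M$.

Fix $M^*>0$; constants may now depend on it. A \emph{chain} is a finite sequence
of consecutive waves $\sigma_\alpha$. For a chain of total strength at most
$M^*$ define, with $\theta=1/(2\cosh(M^*/2))$,
\[
\Upsilon=\frac3\theta\sum_\alpha\big(|\sigma_\alpha|-\theta\sigma_\alpha\big),
\qquad
\W_\alpha=\exp\big(K\,(A_\alpha+\sigma_\alpha^++\Upsilon)\big).
\]
Here $A_\alpha$ is the total strength of the $2$-waves to the left of $\alpha$
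and of the $1$-waves to its right. The constant $K$ is chosen in
Lemma~\ref{lem:shift}. Note that $1\le\W_\alpha\le C$. As in~\cite{AG}, the
functional $\Upsilon$ gives shocks more weight than rarefactions.

Let $M\le M^*$. A chain from $U_*$ to $U_*$ of total strength at most $M$,
together with positions $y_1\le y_2\le\dots$, defines a piecewise constant
function. A \emph{move} replaces these positions by
$\tilde y_1\le\tilde y_2\le\dots$, at the cost
$\sum_\alpha\W_\alpha\,|\psi(\sigma_\alpha)|\,|y_\alpha-\tilde y_\alpha|$. For
$N\ge1$, a \emph{free step} replaces any $U\in\N_M$ by any $V\in\N_M$, at the
cost $N\|U-V\|$. Let $d_M^N(U,V)$ be the infimum of the total costs of the
finite sequences of moves and free steps that lead from $U$ to $V$, and let
\[
d_M=\sup_N d_M^N.
\]
Each $d^N_M$ is symmetric, satisfies the triangle inequality and is continuous
in $L^1$.

\begin{lemma}\label{lem:d}
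For $M\le M^*$ and $U,V\in\N_M$:
\begin{enumerate}
\item[(1)] $\|U-V\|\le C\,d_M(U,V)$; if $U,V\in\N_{M/2}$, then also
$d_M(U,V)\le C\|U-V\|$;
\item[(2)] $d_M(S_tU,S_tV)\le d_M(U,V)$ for all $t\ge0$;
\item[(3)] if $q$ has bounded support, $s=\tv(q)$ is small and
$M'=M+Cs\le M^*$, then $U+q,V+q\in\N_{M'}$ and
$d_{M'}(U+q,V+q)\le e^{Cs}\,d_M(U,V)$.
\end{enumerate}
\end{lemma}

Weighted lengths of wave shifts go back to~\cite{BC,CR}. There, a whole path of
data is transported by a front tracking algorithm designed to depend
continuously on the data. We prove (2) differently, through Glimm's
scheme~\cite{Gl} and the path coupling principle of~\cite{BD}. After random
sampling, it suffices to shift one wave across one cell, and this is a self
similar problem.

\section{Technical Details}\label{sec:tech}

Assumption \textbf{(I)} is in force up to the end of the proof of
Lemma~\ref{lem:d}. The monotonicity of the total strength in the first lemma is
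due to Nishida~\cite{Ni}, see also~\cite{PRV}.

\begin{lemma}\label{lem:int}
In a chain of total strength at most $M^*$, replace some consecutive waves by
the fan $(\sigma_1,\sigma_2)$ of their end states. Let $r_i$ and $n_i$ be the
total strengths of the $i$-rarefactions and of the $i$-shocks replaced, and let
$\kappa=\sum_i\min\{r_i,n_i\}$.
\begin{enumerate}
\item[(1)] There is a number $\zeta$ with $\sigma_i=r_i-n_i+\zeta$ for $i=1,2$.
The total strength does not increase, $\Upsilon$ decreases by at least
$|\zeta|+2\kappa$, and the weights of the other waves do not increase.
\item[(2)] If the end states satisfy $|z|+\ell\le Z$, so do all states in the
fan.
\item[(3)] $D(\Delta\ell,k\Delta z)\le\max\{1,k\}\,D(\Delta\ell,\Delta z)$ for
$k>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The additivity of $\Delta\ell$ gives $\zeta$. The function
$G(\sigma)=(\sigma-\psi(\sigma))/2$ is convex, non increasing and zero for
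$\sigma\ge0$. Moreover $|G'|\le1/(4\theta)$ on $[-M^*,0]$. The additivity of
$\Delta z$ and the convexity of $G$ give
\begin{equation}\label{eq:zeta}
\zeta=G(\sigma_1)+G(\sigma_2)-\sum_{\text{replaced}}G(\sigma_\alpha)
\ge\sum_i\big(G(\sigma_i)-G(-n_i)\big).
\end{equation}
The total strength changes by $\Delta=\Delta_1+\Delta_2$, where
\[
\Delta_i=|\sigma_i|-r_i-n_i=\zeta+2(\sigma_i^--n_i)=-\zeta+2(\sigma_i^+-r_i),
\qquad\Delta_i\le|\zeta|.
\]
If $\zeta>0$, then by~\eqref{eq:zeta} some $\sigma_i$ is negative. For this
index $\Delta_i\le-\zeta$, so $\Delta\le0$. If $\zeta<0$, then
$G(-n_i)-G(\sigma_i)\ge|\zeta|/2$ for some $i$. Hence
$n_i-\sigma_i^-\ge2\theta|\zeta|$, and $\Delta\le-4\theta|\zeta|$. In all cases
$\Delta\le0$, and $\theta\Upsilon/3$ decreases by
\[
|\Delta|+2\theta\zeta\ge|\Delta|/4+\theta|\zeta|.
\]
Since $\theta\le1/2$, the functional $\Upsilon$ decreases by at least
$|\Delta|+3|\zeta|$. Also
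$2\kappa=\sum_i(r_i+n_i-|r_i-n_i|)\le|\Delta|+2|\zeta|$. For any other wave,
$A_\alpha$ counts only one family of the replaced waves, so it increases by at
most $|\zeta|$.

(2) From left to right, $z+\ell$ does not increase across a $1$-wave and
$\ell-z$ does not decrease across a $2$-wave. So the middle state satisfies the
bound. In the $(\ell,z)$ plane the region is convex and rarefactions are
segments.

(3) We have $D=\max\{|\Delta\ell|,|\sigma_1+\sigma_2|\}$, and for fixed
$\Delta\ell$ the jump $\Delta z$ increases with $\sigma_1+\sigma_2$. Computing
the cases of two rarefactions and of two shocks, we get
\[
D=\max\Big\{|\Delta\ell|,\ \Delta z,\
4\operatorname{arsinh}\frac{-\Delta z}{4\cosh(\Delta\ell/4)}\Big\}.
\]
The claim follows from the concavity of $\operatorname{arsinh}$ on $[0,\infty[$.
\end{proof}

We use the following front tracking algorithm, compare~\cite{AG,As}. Riemann
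problems are solved with the exact wave curves. Rarefactions stronger than
$\eps\le1$ are split into fronts of strength at most $\eps$. Splitting leaves
$\Upsilon$ and the other weights unchanged, and no piece has a larger weight
than the original wave. An $i$-front travels with speed
\begin{equation}\label{eq:speed}
\Lambda=\frac{\Delta p}{\Delta z}=(-1)^i\exp\big(\bar\ell+\vartheta(\sigma)\big),
\qquad0\le\vartheta(\sigma)\le(\sigma^+)^2/24,
\end{equation}
where $\bar\ell$ is the mean of $\ell$ on its two sides. To make collisions
binary and not simultaneous, we alter some speeds by arbitrarily small amounts
during short time intervals free of collisions.

Fronts of different families cross with unchanged strengths. The case of two
$1$-fronts reduces to that of two $2$-fronts by the symmetry
$(y,z)\mapsto(-y,-z)$. Let a $2$-front $\sigma'$ overtake a $2$-front
$\sigma''$. The outcome is a reflected $1$-wave $\zeta$ and a transmitted
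$2$-wave $\sigma=\sigma'+\sigma''+\zeta$, with
\[
\psi(\sigma)-\psi(\sigma'+\sigma'')+\psi(\zeta)
=-\int_0^{\sigma'}\!\!\int_0^{\sigma''}\psi''(a+b)\,db\,da .
\]
Since $\psi'\ge1$ and $-C|a|\le\psi''(a)\le0$, this gives
\begin{equation}\label{eq:refl}
\zeta\sigma'\sigma''\ge0,\qquad
|\zeta|\le C\,|\sigma'\sigma''|\max\{|\sigma'|,|\sigma''|\}.
\end{equation}
By~\eqref{eq:speed},
\begin{equation}\label{eq:rel}
0<\ln(\Lambda'/\Lambda'')
=-(\sigma'+\sigma'')/2+\vartheta(\sigma')-\vartheta(\sigma'').
\end{equation}
Hence two rarefaction fronts do not collide. A shock of strength $n$ meets a
rarefaction front of strength $r$ only if $n\ge r/2$, and then
$\sigma\le r-n\le\min\{r,n\}$. Two shocks give $\sigma<0$, because
$\psi(\sigma)=\psi(\sigma')+\psi(\sigma'')-\psi(\zeta)$ and $\zeta\ge0$. In all
cases, $\sigma^+\le\kappa$ and $\sigma^+\le\eps$.

\begin{lemma}\label{lem:ft}
The algorithm produces finitely many collisions in bounded time, and it
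converges as $\eps\to0$. The limit $S_t$ preserves $\N_M$ and the regions
$|z|+\ell\le Z$. It is continuous in $L^1$ along sequences in $\N_M$ that equal
$U_*$ outside a common bounded set. Moreover, \textbf{(S1)} and \textbf{(S2)}
hold. For data with $|z|+\ell\le Z$, the locality in \textbf{(S2)} holds with
any $\lambda>e^Z$.
\end{lemma}

\begin{proof}
The invariance properties hold for the approximations by Lemma~\ref{lem:int}.
To count collisions we argue as in~\cite{AG}. Suppose that they accumulate at a
finite time. A collision emits two fronts of the same family only if
$\zeta>\eps$. This lowers $\Upsilon$ by $\eps$, so it happens finitely many
times. Eventually the number of fronts is constant, and each collision emits a
$1$-front on the left and a $2$-front on the right. Number the fronts from left
to right. Take a maximal string $j,\dots,k$, with $j<k$, in which all neighbours
collide infinitely often. These fronts converge to a single point. But
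eventually the $j$-th is a $1$-front and the $k$-th is a $2$-front, so their
distance increases. This is a contradiction.

Shocks are exact. A rarefaction front contributes an error $O(\sigma^2)$ per
unit time to~\eqref{eq:BL}, so the total error is $O(\eps)$. Helly's theorem and
Theorem~\ref{thm:known} give the convergence, the continuity and \textbf{(S1)}.
General data are first approximated by piecewise constant functions that take
their values in the same order.

No front enters the triangle in \textbf{(S2)}. So the approximations of two data
that agree on $]a,b[$ can be chosen to agree in it. Now freeze each front when
it leaves the triangle. Then every state in the triangle belongs to a chain that
starts at $U(a+)$ and has total strength at most $C\,\tv(U;]a,b[)$. This proves
\textbf{(S2)}.
\end{proof}

\begin{lemma}\label{lem:shift}
Consider a front tracking solution on $[0,T]$ with initial jumps in $[-1,1]$.
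Let its fronts be consecutive waves of a chain of total strength at most $M^*$,
whose other waves remain unchanged. Write each front as
$y=\Lambda_\alpha t+\xi_\alpha$, and set
\[
\mathbf L(t)=\sum_{\text{fronts}}\W_\alpha\,|\psi(\sigma_\alpha)\,\xi_\alpha|.
\]
If $K$ is large, depending only on $M^*$, and $K\eps\le1$, then
$\mathbf L(t)\le\mathbf L(0+)+C_T\,\eps$.
\end{lemma}

\begin{proof}
The alterations of the speeds can be chosen so that they change $\mathbf L$ by
at most $\eps$ in total. Consider a collision between a left front $\sigma'$ and
a right front $\sigma''$. The weights of the other fronts do not increase. Write
$m=\psi(\sigma)\xi$ for each front. All fronts involved pass through the
collision point, so each outgoing front $\beta$ has
$m_\beta=a_\beta m'+b_\beta m''$, where
\[
a_\beta=\frac{\psi(\sigma_\beta)(\Lambda_\beta-\Lambda'')}
{\psi(\sigma')(\Lambda'-\Lambda'')},\qquad
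b_\beta=\frac{\psi(\sigma_\beta)(\Lambda'-\Lambda_\beta)}
{\psi(\sigma'')(\Lambda'-\Lambda'')}.
\]
The quantities $\psi(\sigma)=\Delta z$ and $\psi(\sigma)\Lambda=\Delta p$ have
the same sums before and after the collision. Therefore
\begin{equation}\label{eq:one}
\sum_\beta a_\beta=\sum_\beta b_\beta=1 .
\end{equation}
The functional $\mathbf L$ does not increase provided
\begin{equation}\label{eq:goal}
\sum_\beta\W_\beta|a_\beta|\le\W',\qquad\sum_\beta\W_\beta|b_\beta|\le\W''.
\end{equation}
Let $E=\exp(K(A+\Upsilon))$, computed before the collision. Here $A$ is the
total strength of the $2$-waves to the left of the pair and of the $1$-waves to
its right.

\emph{Different families.} The outgoing $1$-front has speed
$\Lambda''e^{-\sigma'}$, and $\Lambda'-\Lambda''\ge1/C$. So this front has
$|a_\beta|\le C|\sigma''|$. Its weight is at most $Ee^{K\eps}\le eE$. The
outgoing $2$-front has weight $Ee^{K(\sigma')^+}=\W'e^{-K|\sigma''|}$.
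By~\eqref{eq:one},
\[
\sum_\beta\W_\beta|a_\beta|\le
\W'e^{-K|\sigma''|}\big(1+(1+e)C|\sigma''|\big)\le\W'
\]
for large $K$. The estimate for $b_\beta$ is symmetric.

\emph{Two $2$-fronts.} We have $\W'\ge E$ and $\W''\ge Ee^{K|\sigma'|}$. For
each outgoing front,
$A_\beta+\sigma_\beta^+\le A+\max\{|\zeta|,\kappa\}$. By Lemma~\ref{lem:int},
\[
\W_\beta\le E\,e^{-K\kappa}.
\]
Suppose first that both fronts are shocks, or that the shock is at least four
times as strong as the rarefaction. Then~\eqref{eq:rel} gives
$\Lambda'-\Lambda''\ge\max\{|\sigma'|,|\sigma''|\}/C$. By~\eqref{eq:refl}, the
sums of $|a_\beta|$ and of $|b_\beta|$ over the reflected fronts are at most
$C|\sigma''|$ and $C|\sigma'|$, respectively. By~\eqref{eq:one},
\[
\sum_\beta|a_\beta|\le1+2C|\sigma''|,\qquad\sum_\beta|b_\beta|\le1+2C|\sigma'|.
\]
For $K\ge2C$ this gives the second inequality in~\eqref{eq:goal}. It also gives
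the first one if $\sigma''>0$, since then $\kappa=\sigma''$.

If $\sigma''<0$, we claim that all $a_\beta$ are non negative. Then
$\sum|a_\beta|=1$, and~\eqref{eq:goal} follows. For the reflected fronts, the
claim holds because $\zeta\sigma'\le0$ and $\Lambda_\beta<0<\Lambda''$. The
transmitted front $\sigma$ is a shock. The difference
$\psi(\sigma)-\psi(\sigma'')=\psi(\sigma')-\psi(\zeta)$ has the sign of
$\sigma'$. The shocks $\sigma$ and $\sigma''$ have the same right state, so
$\Lambda/\Lambda''=e^{(\sigma''-\sigma)/2}$. Thus $\Lambda-\Lambda''$ has the
sign of $-\sigma'$. Since $\psi(\sigma)<0$, the claim is proved.

In the remaining case both strengths are at most $4\eps$, so
$|\zeta|\le C\eps^2\kappa$. All fronts have $|\xi|\le C_T$, and
$\sum m_\beta=m'+m''$. Hence
$\sum|m_\beta|\le|m'|+|m''|+C_T\eps^2\kappa$, and $\mathbf L$ increases by at
most $C_T\eps^2\kappa$. The sum of $\kappa$ over all collisions is bounded by
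the initial value of $\Upsilon$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:d}]
Any move splits, at the same total cost, into moves of one wave over arbitrarily
short intervals. Indeed, first bring each wave to
$\max\{y_\alpha,\tilde y_\alpha\}$, starting from the rightmost one. Then bring
each wave to $\tilde y_\alpha$, starting from the leftmost one.

(1) A move changes a function by at most $C$ times its cost in $L^1$. This is
the first inequality. For the second, by the continuity of $d_M^N$ we may take
$U$ and $V$ piecewise constant. Consider the function equal to $V$ on the left
of a point $\bar y$ and to $U$ on its right. By Lemma~\ref{lem:int}, the fan
from $V(\bar y)$ to $U(\bar y)$ is not stronger than the two fans from
$V(\bar y)$ to $U_*$ and from $U_*$ to $U(\bar y)$ together. So the fans of this
function have total strength at most $\V(U)+\V(V)\le M$. Letting $\bar y$ cross
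an interval on which $U$ and $V$ are constant is a move. Its cost is at most
$C|U-V|$ times the length of the interval. Summing gives the claim.

(3) Note that $\sup|q|\le s$. By~\eqref{eq:lip}, adding a constant value of $q$
to both sides of a wave $\sigma$ turns it into a fan that differs from it by
$O(s|\sigma|)$. Changing the value of $q$ on one side by $\Delta q$ changes a
fan by $O(|\Delta q|)$. In particular $\V(U+q)\le\V(U)+Cs$.

By continuity, it suffices to prove the estimate for $d^N$ and for piecewise
constant $q$. Free steps keep their cost. Consider a move of one wave
$\sigma_\alpha$ over an interval on which $q$ is constant. Add $q$, and resolve
each wave and each jump of $q$ into a fan. The total strength and $\Upsilon$
increase by at most $Cs$. The wave $\alpha$ becomes a wave
$\sigma_\alpha(1+O(s))$, of weight at most $e^{Cs}\W_\alpha$, together with a
wave of strength $O(s|\sigma_\alpha|)$. Moving both costs at most $e^{Cs}$ times
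the original move.

(2) We omit the index $M$. Fix $n$, and let $h=t/n$ and $\delta=4\lambda h$. For
$\omega\in[0,1[$, let $\Pi_\omega U$ equal $U((j+\omega)\delta)$ on each cell
$[j\delta,(j+1)\delta[$. The Glimm step $\Gamma_\omega=S_h\Pi_\omega$ preserves
$\N_M$. We claim that
\begin{equation}\label{eq:step}
\int_0^1d^N(\Gamma_\omega U,\Gamma_\omega V)\,d\omega\le d^{CN}(U,V).
\end{equation}
By the triangle inequality, it suffices to bound the left side by the cost of a
single step from $U$ to $V$.

Consider a free step. On functions constant on the cells, $S_h$ solves Riemann
problems, whose states and speeds are Lipschitz functions of the data. So $S_h$
is $C$-Lipschitz on these functions. Since
$\int_0^1\|\Pi_\omega U-\Pi_\omega V\|\,d\omega=\|U-V\|$, the left side
of~\eqref{eq:step} is at most $CN\|U-V\|$.

Consider now a move of one wave $\sigma_\alpha$ over $[a,b]$, with $b-a<\delta$.
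With probability $(b-a)/\delta$ one sampling point falls in $]a,b[$. Otherwise,
almost surely, $\Pi_\omega U=\Pi_\omega V$. So it is enough to prove that in the
first case
\begin{equation}\label{eq:cell}
d^N(\Gamma_\omega U,\Gamma_\omega V)\le\W_\alpha|\psi(\sigma_\alpha)|\,\delta .
\end{equation}
The two sampled functions differ in one cell only, say $[0,\delta[$. There they
equal the two states of the wave $\alpha$. Thus they are $Z_0$ and $Z_\delta$,
where $Z_r$ has a fan at each grid point and the wave $\alpha$ at
$r\in[0,\delta]$. This chain arises from the original one by replacing groups of
waves other than $\alpha$ by fans. By Lemma~\ref{lem:int}, its total strength is
at most $M$ and the weight of $\alpha$ has not increased.

Fix $0<r_o<\delta/2$. Let $Q$ be an $\eps$-front tracking solution on
$[0,h/r_o]$ whose datum has two jumps: the fan of the grid point $0$, placed at
$y=0$, and the wave $\alpha$, placed at $y=1$. For $r\in[r_o,\delta/2]$ define
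\[
Z_r^\eps(y)=Q(h/r,\,y/r)\qquad\text{for }-\delta/4<y<3\delta/4 .
\]
Elsewhere, let $Z^\eps_r$ be the approximation at time $h$ of the other fans,
which does not depend on $r$. By scaling, $Z_r^\eps$ is the value at time $h$ of
a front tracking solution with datum $Z_r$. Hence $Z_r^\eps\to S_hZ_r$ as
$\eps\to0$.

A front $y=\Lambda t+\xi$ of $Q$ gives a jump of $Z_r^\eps$ at $\Lambda h+r\xi$.
So $r\mapsto Z_r^\eps$ is a finite succession of moves, with cost
$\mathbf L(h/r)$ per unit of $r$. Initially, $\xi=1$ on the pieces of $\alpha$
and $\xi=0$ on the other fronts. Thus
$\mathbf L(0+)\le\W_\alpha|\psi(\sigma_\alpha)|$, and Lemma~\ref{lem:shift}
gives
\[
d^N(Z^\eps_{r_o},Z^\eps_{\delta/2})\le
\big(\W_\alpha|\psi(\sigma_\alpha)|+C_{h/r_o}\,\eps\big)\,\delta/2 .
\]
Let $\eps\to0$ and then $r_o\to0$. We obtain
$d^N(S_hZ_0,S_hZ_{\delta/2})\le\W_\alpha|\psi(\sigma_\alpha)|\delta/2$. The same
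argument, centred at the grid point $\delta$ and with $\alpha$ placed at $y=-1$,
applies to $Z_{\delta/2}$ and $Z_\delta$. This proves~\eqref{eq:cell},
hence~\eqref{eq:step}.

Take independent uniform $\omega_1,\dots,\omega_n$, and let
$\Gamma^n=\Gamma_{\omega_n}\cdots\Gamma_{\omega_1}$. By~\eqref{eq:step},
\[
\mathbb E\,d^N(\Gamma^nU,\Gamma^nV)\le d^{C^nN}(U,V)\le d(U,V).
\]
Glimm's scheme with random sampling is consistent under uniform $BV$ bounds:
tested against any fixed function, the sampling errors in both relations
in~\eqref{eq:BL} tend to zero in probability, see~\cite{Gl}
and~\cite[Chapter~XIII]{Da}. By Helly's theorem and Theorem~\ref{thm:known},
$\Gamma^nU\to S_tU$ in $L^1$ in probability, and likewise for $V$. Fatou's lemma
gives $d^N(S_tU,S_tV)\le d(U,V)$ for every $N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:S}]
Assume \textbf{(I)}. Lemma~\ref{lem:ft} gives \textbf{(S1)} and \textbf{(S2)}.
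Take $M^*=2M+1$ and $s_o$ small. By Lemma~\ref{lem:d}, $FU\in\N_{M+Cs}$ and
\[
\|FU-FV\|\le C\,d_{2M+Cs}(FU,FV)\le Ce^{Cs}d_{2M}(U,V)\le C\|U-V\|.
\]
The local form follows from \textbf{(S2)}, by truncating $U$ and $V$ to $]a,b[$.

Under \textbf{(P)} the system is strictly hyperbolic and genuinely nonlinear.
For small $M$, let $S$ be its Standard Riemann Semigroup. It satisfies
\textbf{(S1)} and \textbf{(S2)}, see~\cite[Chapters~7--9]{Br}. By~\cite{CG2}, on
functions of small variation there are lower semicontinuous functionals
$\Upsilon_o(U)$ and $\Phi(U,V)$, equivalent to $\tv(U)$ and to $\|U-V\|$, that
do not increase along $S$. For small $\tv(q)$ they satisfy
\[
\Upsilon_o(U+q)\le\Upsilon_o(U)+C\,\tv(q),\qquad
\Phi(U+q,V+q)\le\big(1+C\,\tv(q)\big)\Phi(U,V).
\]
These are the estimates in \cite[Lemma~3.6 and Corollary~3.7]{CG1}, for the
constant source $q/\tv(q)$ and the time step $\tv(q)$. They pass from piecewise
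constant to general functions by lower semicontinuity, as in
\cite[Lemma~2.3]{CG3}. Iterating them gives \textbf{(S3)}.
\end{proof}

The next lemma extends to balance laws the argument of Bressan and
De~Lellis~\cite{BDL}. Let $J=\,]-1,2[$. We assume that all truncations $U^J(t)$
lie in a set $\D_M$ to which Proposition~\ref{prop:S} applies.

\begin{lemma}\label{lem:tan}
Let $U$ and $g$ be as in Theorem~\ref{thm:duh}, and set
\[
\mathcal R(t,h)=\Big\|U(t+h)-S_hU^J(t)-\int_t^{t+h}g\,ds
\Big\|_{L^1(-1+\lambda h,\,2-\lambda h)} .
\]
Then $\mathcal R(t,h)\le Ch$, and $\mathcal R(t,h)=o(h)$ as $h\to0$ for almost
every $t$.
\end{lemma}

\begin{proof}
By~\eqref{eq:BL}, $U$ is Lipschitz in time with values in $L^1_{loc}$. This
gives the first bound, and shows that $U$ is locally $BV$ in $(t,y)$. Outside a
set of zero length, every point is a point of approximate continuity or of
approximate jump \cite[Theorem~3.78]{AFP}. Fix $\tau\in\,]0,T[$ outside the
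projection of this set on the time axis. We may also assume that $\tau$ is a
Lebesgue point of $t\mapsto\tv(U(t);J)$.

Given $\eps>0$, choose $-1=y_0<\dots<y_m=2$ such that
$\tv(U(\tau);]y_{k-1},y_k[)<\eps$ for all $k$. For small $s>0$, let
\[
I^k_s=\,]y_{k-1}+\lambda s,\,y_k-\lambda s[\quad(1\le k\le m),\qquad
C^k_s=[y_k-\lambda s,\,y_k+\lambda s]\quad(1\le k<m).
\]
Write $\hat U(\tau+s)=S_sU^J(\tau)$.

\emph{The intervals $C^k_h$.} The rescalings $U(\tau+hs,y_k+hy)$ converge in
$L^1_{loc}(\R^2)$ to a function that is constant on each of two half planes.
They are uniformly Lipschitz in $s$ with values in $L^1_{loc}$, so they converge
for each $s$. The limit is an entropy solution with $g=0$, and at $s=0$ it takes
the values $U(\tau,y_k\pm)$. Hence it is a constant or, since $p'<0<p''$, a Lax
shock. In both cases it is the solution to the Riemann problem. By \textbf{(S1)}
and by \textbf{(S3)} with $n=1$ and $q_1=0$, the rescalings of $\hat U$ have the
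same limit at $s=1$. The source contributes $O(h^2)$. So $C_h^k$ contributes
$o(h)$ to $\mathcal R(\tau,h)$.

\emph{The oscillation on $I^k_s$.} By the previous step and lower
semicontinuity,
\begin{align*}
\liminf_{s\to0}\tv(U(\tau+s);C_s^k)&\ge|U(\tau,y_k+)-U(\tau,y_k-)|,\\
\liminf_{s\to0}\tv(U(\tau+s);I_s^k)&\ge\tv(U(\tau);]y_{k-1},y_k[).
\end{align*}
The right hand sides add up to $\tv(U(\tau);J)$. On the other hand,
$\tv(U(\tau+s);J)$ tends to this number as $s\to0$ in a set $\mathcal T$ of
density one. So along $\mathcal T$ each left hand side converges to its lower
bound. Let $\bar U_k=U(\tau,y_{k-1}+)$. Since $U(\tau+s)\to U(\tau)$ in $L^1$,
we get $|U(\tau+s)-\bar U_k|\le3\eps$ on $I^k_s$ for all small $s\in\mathcal T$.
By \textbf{(S2)}, $|\hat U(\tau+s)-\bar U_k|\le L\eps$ on $I_s^k$ for all small
$s$.

\emph{The intervals $I^k_h$.} Let $A=Df(\bar U_k)$. The function
$w=U-\hat U-\int_\tau^tg$ vanishes on $J$ at time $\tau$. It solves
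$w_t+Aw_y=-\partial_y\Theta$, where
\[
\Theta=\big(f(U)-AU\big)-\big(f(\hat U)-A\hat U\big)+A\int_\tau^tg .
\]
Integrating along the characteristics of $A$, we obtain
\[
\|w(\tau+h)\|_{L^1(I^k_h)}\le C\int_0^h\tv\big(\Theta(\tau+s);I^k_s\big)\,ds .
\]
On any interval, $\tv(f(U)-AU)\le C\sup|U-\bar U_k|\,\tv(U)$, and likewise for
$\hat U$. So the sum over $k$ of the integrands is at most $C(\eps+s)$ for small
$s\in\mathcal T$, and at most $C$ for the other $s$. Therefore
$\limsup_{h\to0}\mathcal R(\tau,h)/h\le C\eps$, and $\eps$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:duh}]
Subtract from $z$ and from the second component of $g$ their spatial means, and
do the same for $\tilde z$ and $\tilde g$. This preserves~\eqref{eq:BL}. The
difference of the means of $z$ and $\tilde z$ clearly obeys the desired
estimate. Now all truncations $U^J(t)$ and $\tilde U^J(t)$ lie in some $\D_M$,
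where $M$ is small in the second case of the theorem. We use
Proposition~\ref{prop:S} on a larger set, which also contains their images under
one step $F_k$.

It suffices to prove the estimate for $t$ below a constant depending on $R$, and
then to iterate. Take $\lambda t\le1$, $h=t/(n+1)$ and $t_k=(k+\omega)h$, with
$\omega\in[0,1]$. Let $q_k=\chi_J\int_{t_{k-1}}^{t_k}g\,ds$. For small $t$ we
have $\sum\tv(q_k)\le s_o$. On $]0,1[$,
\[
\tilde U(t_n)-F\tilde U^J(t_0)=\sum_{k=1}^n
\Big(F_n\cdots F_{k+1}\tilde U^J(t_k)
-F_n\cdots F_{k+1}F_k\tilde U^J(t_{k-1})\Big).
\]
Let $\tilde{\mathcal R}$ be the error of Lemma~\ref{lem:tan} for $\tilde U$. By
\textbf{(S3)},
\[
\|\tilde U(t_n)-F\tilde U^J(t_0)\|_{L^1(0,1)}\le
L\sum_{k=1}^n\tilde{\mathcal R}(t_{k-1},h)+3L\int_0^t\|g-\tilde g\|\,ds .
\]
The same bound holds for $U$, without the last term. Moreover,
\[
\|FU^J(t_0)-F\tilde U^J(t_0)\|_{L^1(0,1)}\le3L\,\|U(t_0)-\tilde U(t_0)\|.
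\]
Add the three inequalities and average over $\omega$. The sums become
$h^{-1}\int_0^{nh}(\mathcal R+\tilde{\mathcal R})(s,h)\,ds$. This tends to zero
as $n\to\infty$, by Lemma~\ref{lem:tan} and dominated convergence.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ito}]
In both formulations $\rho$ is locally Lipschitz in time with values in
$H^{-1}$. Hence $d(\rho B)=\rho\,dB-B\,\partial_x(\rho u)\,dt$, and the two
momentum equations are equivalent. When they hold, $\rho u$ is a continuous
semimartingale in $H^{-1}$. The processes $\varphi B$ and $\varphi B^2$ are
continuous semimartingales in $H^1$. It\^o's product rule for the duality
pairing gives
\begin{align*}
d\langle\rho u,\varphi B\rangle&=\langle\rho u^2+P,(\varphi B)_x\rangle\,dt
+\langle\rho(u+B)\varphi,dB\rangle+\langle\rho\Sigma,\varphi\rangle\,dt,\\
d\langle\rho,\varphi B^2/2\rangle&=\langle\rho u,(\varphi B^2/2)_x\rangle\,dt
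+\langle\rho B\varphi,dB\rangle+\tfrac12\langle\rho\Sigma,\varphi\rangle\,dt .
\end{align*}
Since $\rho\E=\eta-\rho uB+\rho B^2/2$, the process~\eqref{eq:energy} equals
\[
\langle\rho\E,\varphi\rangle-\int_0^t\langle\rho u\E+Pz,\varphi'\rangle\,ds
+\int_0^t\langle(\rho uz+P)B_x,\varphi\rangle\,ds .
\]
Now let $\varphi$ range over a countable set that is $C^1$ dense among the
non negative test functions.
\end{proof}

\begin{lemma}\label{lem:stab}
Consider two pathwise solutions of unit mass on $[0,T]$, with paths $B$ and
$\tilde B$. Let $\ln\rho$ and $z$ be bounded by $R$ in $BV$, let $B$ be bounded
by $R$ in $C^2$, and likewise for the second solution. Assume either
\textbf{(I)}, or \textbf{(P)} and that $\tv(\ln\rho)+\tv(z)\le2\delta_0$ for
both solutions, with $\delta_0$ small. Then, with $C=C(R,T)$,
\[
\|(\rho,z)(t)-(\tilde\rho,\tilde z)(t)\|\le C\Big(
\|(\rho,z)(0)-(\tilde\rho,\tilde z)(0)\|
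+\int_0^t\|B-\tilde B\|_{C^1}\,ds\Big).
\]
\end{lemma}

\begin{proof}
Pass to Lagrangian coordinates. The sources~\eqref{eq:g} are bounded in $BV$.
The function $X-\tilde X$ is periodic, and
\[
\|g-\tilde g\|+\|X_t-\tilde X_t\|\le
C\big(\|U-\tilde U\|+\|X-\tilde X\|+\|B-\tilde B\|_{C^1}\big).
\]
Theorem~\ref{thm:duh} and Gronwall's lemma give the desired estimate for the
quantity $\|U-\tilde U\|+\|X-\tilde X\|$.

To compare this quantity with the Eulerian distance, note that
\[
\|X(0)-\tilde X(0)\|_{L^\infty}\le C\|\rho(0)-\tilde\rho(0)\|,\qquad
\|X-\tilde X\|_{L^\infty}\le\|X-\tilde X\|+\|v-\tilde v\|.
\]
Moreover, the maps $X,\tilde X$ are uniformly bi-Lipschitz. Hence
$\|w\circ X-w\circ\tilde X\|\le C\,\tv(w)\|X-\tilde X\|_{L^\infty}$ for every
$w\in BV(\T)$. Apply this to the density and to $z$, at times $0$ and $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first extend $S$ to periodic data. For such data, let $\V$ be computed over
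one period, and let $\mathbf Z=\sup(|z|+\ell)$. If $\int_\T v=1$, then $\ell$
takes both non negative and non positive values. Therefore
\begin{equation}\label{eq:sup}
\mathbf Z\ge0,\qquad\sup|\ell|\le\V,\qquad\sup|z|\le\mathbf Z+\V .
\end{equation}
By Lemma~\ref{lem:ft}, the solutions $S_tU^{]-n,n[}$ have speeds bounded
independently of $n$. So on each bounded set they are eventually independent of
$n$, and they define a periodic entropy solution $S_tU$. This solution does not
increase $\mathbf Z$. Counting periods, we get
$(2n-O(1))\,\V(S_tU)\le2n\V(U)+O(1)$. So it does not increase $\V$ either.

Next we solve~\eqref{eq:BL}--\eqref{eq:g} by the fractional step method
of~\cite{DH}. Let $t_k=kh$. On $[t_k,t_{k+1}[$, let $U$ evolve by $S$, and $X$
by $X_t=z$. Then apply to the outcome, for each $y$, the flow from $t_k$ to
$t_{k+1}$ of the ordinary differential system
\[
\dot X=B(t,X),\qquad\dot U=B_x(t,X)\,\big(v,\,-z-B(t,X)\big).
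\]
Both steps preserve the relations $X_y=v$ and $X(y+1)=X(y)+1$. In particular
$\int_\T v=1$, and $X$ is increasing in $y$.

The second step is linear in $U$ and has the form
\[
\ell\mapsto\ell-\beta(y),\qquad z\mapsto e^{-\beta(y)}z+\mu(y).
\]
Composition with $X$ preserves the total variation over a period. Hence
$\|\beta\|_{BV}+\|\mu\|_{BV}\le Ch$, where $C$ depends only on
$\sup_{[0,T]}\|B\|_{C^2}$. Between two points $y<y'$, the new jump in $z$ is
$e^{-\beta(y)}\Delta z+z(y')\Delta(e^{-\beta})+\Delta\mu$. By~\eqref{eq:lip} and
Lemma~\ref{lem:int}(3), the new values of $\V$ and $\mathbf Z$ are at most
\[
e^{Ch}\V+Ch(1+\sup|z|)\qquad\text{and}\qquad\mathbf Z+Ch(1+\sup|z|),
\]
respectively. By~\eqref{eq:sup}, each step multiplies $1+\V+\mathbf Z$ by at
most $1+Ch$. This gives $BV$ bounds for $\ell$ and $z$ on $[0,T]$ that depend
only on $R$ and $T$.

The approximations are therefore Lipschitz in time with values in $L^1$, up to
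an error $O(h)$. At time $t_{k+1}$ the jumps of $U$, $\E$ and $X$ are $hg$,
$h\nabla\E\cdot g$ and $hB(t,X)$, up to a uniform error $o(h)$. By Helly's
theorem, a subsequence converges to a solution of~\eqref{eq:BL}--\eqref{eq:g}.
In Eulerian coordinates this is a pathwise solution. By Lemma~\ref{lem:stab} it
is the only one. Since $T$ is arbitrary, this defines $\mathcal S$.

The bounds above and Lemma~\ref{lem:stab} give (3). In particular, the solution
at time $t$ is a continuous function of the restriction of $B$ to $[0,t]$, so it
is adapted. Lemma~\ref{lem:ito} now gives (1) and (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
(1) By Lemma~\ref{lem:ito} we may argue path by path. System~\eqref{eq:path} is
unchanged if we replace $B$ and $z$ by $B-b$ and $z+b$, for a fixed
$b\in C^2(\T)$. To see this, add $b$ times the first line to the second. Then
add $b^2/2$ times the first line and $b$ times the original second line to the
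third. Split the time interval into finitely many pieces $[t_j,t_{j+1}]$ on
which $\|B(t)-B(t_j)\|_{C^2}\le\delta_0$. On each piece take $b=B(t_j)$, so that
$\tv(\ln\rho)+\tv(z)\le2\delta_0$, and apply Lemma~\ref{lem:stab}.

(2) Let $B$ be any path with $B(0)=0$ and $\|B(t)\|_{C^2}\le\delta_0/2$. We use
the same fractional step method. For short times, $S$ is defined on periodic
data of small variation through \textbf{(S2)}. It commutes with the addition of
constants to $z$. Let $m$ be the initial mean of $z$ in the variable $y$.

As long as $U-(1,m)$ is small in $BV(\T)$, the $k$-th ordinary differential step
adds to $U$ a periodic function $q_k$ with $\|q_k\|_{BV}\le C_mh$. Suppose that
$2\lambda kh\le1$. Then, on $]-1/2,3/2[$, the $k$-th iterate minus $(0,m)$
coincides with $F_k\cdots F_1\,(U(0)-(0,m))^J$, where the $F_j$ are built from
the functions $\chi_Jq_j$. By \textbf{(S3)} and induction on $k$, this function
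lies in $\D_{L(C\delta_1+C_mkh)}$.

Hence, for small $\delta_1$, there is $T_o>0$, independent of $B$ and $h$, such
that $\tv(\ell)+\tv(z)\le\delta_0/2$ on $[0,T_o]$. In the limit we obtain a
pathwise solution with $\tv(\ln\rho)+\tv(u)\le\delta_0$. By
Lemma~\ref{lem:stab}, its value at time $t$ depends continuously on the
restriction of $B$ to $[0,t]$. Apply this to the Brownian path stopped at
\[
\tau=T_o\wedge\inf\{t:\|B(t)\|_{C^2}\ge\delta_0/2\}>0,
\]
and conclude by Lemma~\ref{lem:ito}.
\end{proof}

\end{document}
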